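\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
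\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\title[Almost periodic outer flows: a short proof]{A short proof of the uniqueness of almost periodic outer flows on the hyperfinite type $\II_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houdayer and Marrakchi proved that almost periodic outer flows with full Connes spectrum on the hyperfinite type $\II_1$ factor $R$ have the Rokhlin property. We give a short proof of their theorem that uses only standard von Neumann algebra tools. The Rokhlin unitaries are extracted from the characters of the group, viewed as central unitaries of a type $\I$ algebra that is generated by an increasing sequence of matrix amplifications of $R$. The same proof shows that every strictly outer action of a second countable locally compact abelian group on $R$ has the Rokhlin property.
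\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Almost periodic outer flows on $R$}

Connes' classification of the automorphisms of the hyperfinite type $\II_1$ factor $R$ rests on a noncommutative Rokhlin lemma \cite{Co75}. Kishimoto \cite{Ki96} and Kawamuro \cite{Ka00} formulated a Rokhlin property for flows, and Masuda--Tomatsu \cite{MT16} proved that every flow on $R$ with this property is cocycle conjugate to $\sigma^\infty$, the infinite tensor power of a faithful flow $\sigma$ on a matrix algebra. Uniqueness results for flows thus come down to verifying the Rokhlin property.

Let $G$ be a second countable locally compact abelian group. A continuous action $\alpha : G \curvearrowright R$ is \emph{outer} if $\alpha_g$ is not inner for $g \neq e$, and \emph{almost periodic} if $\alpha(G)$ has compact closure in $\Aut(R)$. Its Connes spectrum $\Gamma(\alpha)$ equals $\widehat G$ if and only if $R \rtimes_\alpha G$ is a factor \cite{CT77}. The purpose of this paper is to give a short proof of the following theorem of Houdayer--Marrakchi \cite[Theorems A and 7.1]{HM26a}.

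\begin{letterthm}\label{main}
Let $G$ be a second countable locally compact abelian group. Every almost periodic outer action $\alpha : G \curvearrowright R$ with $\Gamma(\alpha) = \widehat G$ has the Rokhlin property. In particular, when $G = \R$, it is cocycle conjugate to $\sigma^\infty$.
\end{letterthm}

We know of two earlier proofs. The original one \cite{HM26a} first perturbs $\alpha$ by a cocycle so that its fixed point algebra becomes a factor. This step uses the classification of amenable nonsingular equivalence relations \cite{Kr76, CFW81} and of their cocycles \cite{GS94}, together with a construction of model cocycles. The perturbed action is then handled case by case, by means of the structure theorems of \cite{OPT80, Jo83} and Ocneanu's cohomology vanishing theorem \cite{Oc85}.

The second proof, by the same authors \cite{HM26b}, concerns $G = \R$ and does not assume almost periodicity. It develops a bicentralizer theory for actions, with an approximate cocycle vanishing theorem and a dual action on the bicentralizer. A resonance theorem for that action shows that the bicentralizer is trivial, and the Rokhlin property is deduced through equivariant correspondences.

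The proof below uses none of these results. Apart from elementary facts, it needs Takesaki duality, Kaplansky's density theorem and the Powers--St{\o}rmer inequality. As in both earlier proofs, the last sentence of Theorem \ref{main} follows from the Rokhlin property by the theorem of Masuda--Tomatsu quoted above. We bypass the cocycle perturbation theorem of \cite{HM26a}, and we do not reprove it or its applications to type $\III$ factors.

\subsection{Strictly outer actions}

An action $\alpha$ is \emph{strictly outer} if $R' \cap (R \rtimes_\alpha G) = \C 1$. A one paragraph argument from \cite{HM26a}, reproduced in Proposition \ref{ap}, shows that the actions in Theorem \ref{main} are strictly outer. This is our only use of almost periodicity, and what we actually prove is the following.

\begin{letterthm}\label{strict}
Every strictly outer action of a second countable locally compact abelian group on $R$ has the Rokhlin property.
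\end{letterthm}

This implication is part of \cite[Conjecture H]{HM26b}. It was known for $G = \R$ \cite{HM26b} and for groups with a compact open subgroup \cite{Ni26}, and to our knowledge it is new in the stated generality. By \cite[Corollary E]{HM26b}, all outer flows on $R$ with full Connes spectrum are strictly outer. So Theorem \ref{strict} also removes the bicentralizer from the proof of their uniqueness.

Here is the idea. Strict outerness says that the left and right actions of $R$ on $\rL^2(R) \otimes \rL^2(G)$ generate the type $\I$ algebra $\cA = \B(\rL^2(R)) \ovt \rL^\infty(G)$. In $\cA$ the Rokhlin problem has an exact solution, because the characters of $G$ are central eigenunitaries. Since $R$ is hyperfinite, $\cA$ is the closure of an increasing union of factors $R \otimes \rM_d(\C)$, on which $G$ acts by $\alpha \otimes \id$. We approximate a character by a unitary $v$ in one of these factors, with respect to an almost invariant normal state on $\cA$. If $y$ is the density of that state on the factor, then $v y^{1/2}$ is an almost central approximate eigenvector for the \emph{trace} norm (Section \ref{sec amplification}). A random linear combination of its matrix coefficients brings us back to $R$ (Section \ref{sec rokhlin}).

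Several of the devices are classical. Passing from almost invariant states to almost invariant vectors by the Powers--St{\o}rmer inequality goes back to Connes \cite{Co76}. The fourth moment estimate followed by a truncation is familiar from noncommutative Khintchine inequalities, see \cite{HMu07}. The last step combines Connes' $2 \times 2$ matrix trick \cite{Co73} with reindexation as in \cite{Oc85}. For flows, a related criterion is \cite[Theorem 7.8]{MT16}.

\section{Preliminaries}

Throughout, $G$ is a second countable locally compact abelian group and $\alpha : G \curvearrowright R$ is a continuous action. The Haar measure of $F \subset G$ is written $|F|$. We denote by $\tau$ the tracial state of any finite factor, and set $\|x\|_r = \tau(|x|^r)^{1/r}$. For positive $x, y$, the Powers--St{\o}rmer inequality \cite{PS70, Ha75} states that $\|x^{1/2} - y^{1/2}\|_2^2 \leq \|x - y\|_1$.

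\subsection{Crossed products}

Let $H = \rL^2(R)$, with canonical conjugation $J$. For $a \in R$, $g \in G$ and $p \in \widehat G$, define operators on $H \otimes \rL^2(G) = \rL^2(G, H)$ by
$$(\pi(a)\xi)(h) = \alpha_h^{-1}(a)\xi(h), \quad (\lambda_g \xi)(h) = \xi(g^{-1}h), \quad (m_p\xi)(h) = \langle h, p\rangle \xi(h).$$
The crossed product $M = R \rtimes_\alpha G$ is the von Neumann subalgebra of $R \ovt \B(\rL^2(G))$ generated by $\pi(R)$ and the $\lambda_g$. The dual action $\widehat\alpha_p = \Ad(m_p)|_M$ fixes $\pi(R)$ and sends $\lambda_g$ to $\langle g, p\rangle \lambda_g$. Let $G$ act on $R \ovt \B(\rL^2(G))$ by $\gamma_g = \Ad(\lambda_g^*) \circ (\alpha_g \otimes \id)$. From Takesaki duality \cite[Chapter X]{Ta03}, we use the two identities
\begin{equation}\label{duality}
M^{\widehat\alpha} = \pi(R) \qquad \text{and} \qquad \big(R \ovt \B(\rL^2(G))\big)^\gamma = M.
\end{equation}

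\subsection{The Rokhlin property}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. A bounded sequence $(x_n)_n$ in $R$ is \emph{equicontinuous} if for each $\varepsilon > 0$ there is a neighborhood $U$ of $e$ such that $\sup_{g \in U}\|\alpha_g(x_n) - x_n\|_2 < \varepsilon$ for $\omega$-almost all $n$. The elements of $R' \cap R^\omega$ represented by such sequences form a finite von Neumann algebra $R_{\alpha, \omega}$, on which $G$ acts by $\alpha^\omega$ \cite[Section 3]{MT16}.

\begin{definition}
The action $\alpha$ has the \emph{Rokhlin property} if, for every $p \in \widehat G$, there is a unitary in the eigenspace
$$\cE_p = \{x \in R_{\alpha,\omega} \mid \alpha^\omega_g(x) = \langle g, p\rangle x \text{ for all } g \in G\}.$$
\end{definition}

We gather the conditions defining $\cE_p$ into one quadratic form. Fix a $\|\cdot\|_2$-dense sequence $(u_j)_{j \geq 1}$ in $\cU(R)$ and a probability measure $\mu$ on $G$ with a continuous, strictly positive density. For $x \in R$, put
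$$D_p(x) = \sum_{j \geq 1} 2^{-j}\|u_j x u_j^* - x\|_2^2 + \int_G \|\alpha_g(x) - \langle g, p\rangle x\|_2^2 \, \rd\mu(g).$$
The same formula, with $u_j \otimes 1$ and $\alpha_g \otimes \id$, defines $D_p$ on $R \otimes \rM_d(\C)$. Note that $D_p(x) \leq 8\|x\|_2^2$.

\begin{lemma}\label{form}
Let $(x_n)_n$ be a bounded sequence in $R$ with $D_p(x_n) \to 0$. Then $\|[a, x_n]\|_2 \to 0$ for every $a \in R$, and $(x_n)^\omega \in \cE_p$.
\end{lemma}

\begin{proof}
The first claim follows from the density of $(u_j)_j$. The function $\ell_n(g) = \|\alpha_g(x_n) - \langle g,p\rangle x_n\|_2$ satisfies $\ell_n(g) \leq \ell_n(gh) + \ell_n(h)$. Integrating over $h$ in a compact neighborhood $C$ of $e$ gives
$$\sup_{g \in C}\ell_n(g) \leq \frac{2}{|C|}\int_{CC}\ell_n(h)\,\rd h.$$
The right side tends to $0$, since the density of $\mu$ is bounded below on $CC$. So $\ell_n \to 0$ uniformly on compact sets. This gives both equicontinuity and the eigenvalue relation.
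\end{proof}

\section{Strict outerness}

Both statements of this section are known, and we prove them to keep the paper self-contained. The first one is taken, with its proof, from \cite[Theorem 7.3]{HM26a}.

\begin{proposition}\label{ap}
If $\alpha$ is almost periodic and outer and $M = R \rtimes_\alpha G$ is a factor, then $\alpha$ is strictly outer.
\end{proposition}

\begin{proof}
Let $B = \pi(R)' \cap M$. The compact abelian group $K = \overline{\alpha(G)}$ acts continuously on $M$ by $k \mapsto k \otimes \id$, sending $\pi(a)$ to $\pi(k(a))$ and fixing every $\lambda_g$. This action commutes with $\widehat\alpha$, and both preserve $B$. Since $\alpha_g \in K$ acts on $M$ as $\Ad(\lambda_g)$, we have $B^K \subset \cZ(M) = \C1$. Hence each nonzero eigenspace of $K$ in $B$ is spanned by a single unitary $w$. The dual action preserves the line $\C w$, so there is $g \in G$ with $\widehat\alpha_p(w) = \langle g, p\rangle w$ for all $p \in \widehat G$. By \eqref{duality}, $w = \pi(v)\lambda_g$ for some $v \in \cU(R)$. As $w$ commutes with $\pi(R)$, we get $\alpha_g = \Ad(v^*)$. Outerness forces $g = e$, and then $w$ is a scalar. The eigenspaces of $K$ span a weakly dense subspace of $B$, so $B = \C1$.
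\end{proof}

The second one is a standard consequence of strict outerness, compare \cite{Va05, MV22}.

\begin{proposition}\label{generation}
If $\alpha$ is strictly outer, then $\pi(R)$ and $JRJ \otimes 1$ generate the von Neumann algebra $\cA = \B(H) \ovt \rL^\infty(G)$.
\end{proposition}

\begin{proof}
Their joint commutant is $Q = \pi(R)' \cap (R \ovt \B(\rL^2(G)))$. It contains $L = 1 \otimes \rL^\infty(G)$, and we must show that $Q = L$. The action $\gamma$ preserves $Q$, and $Q^\gamma = \pi(R)' \cap M = \C1$ by \eqref{duality}. Since $\gamma_g(m_p) = \langle g, p\rangle m_p$, the $p$-eigenspace of $\gamma$ in $Q$ is $\C m_p$.

Take $x \in Q$ with $0 \leq x \leq 1$ and a compact set $C \subset G$. Let $f = 1 \otimes 1_C$. We have $0 \leq fxf \leq f$ and $\int_G \gamma_g(f)\,\rd g = |C|1$. So for each normal functional $\rho$, the continuous function $g \mapsto \rho(\gamma_g(fxf))$ is integrable. Its Fourier transform at $p$ is the value of $\rho$ on the weak integral
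$$\int_G \overline{\langle g, p\rangle}\,\gamma_g(fxf)\,\rd g \in \C m_p \subset L.$$
If $\rho$ vanishes on $L$, the function is therefore zero, and in particular $\rho(fxf) = 0$. Thus $fxf \in L$. Letting $C$ increase to $G$, we obtain $x \in L$.
\end{proof}

\section{Approximate eigenvectors in matrix amplifications}\label{sec amplification}

This section contains the main step of the proof. We write $\rE = \id \otimes \tau : R \otimes \rM_d(\C) \to R$ for the trace preserving conditional expectation.

\begin{theorem}\label{amplification}
Assume that $\alpha$ is strictly outer, and let $p \in \widehat G$ and $\varepsilon > 0$. There exist $d \geq 1$ and $\xi \in R \otimes \rM_d(\C)$ such that
$$D_p(\xi) \leq \varepsilon, \qquad \rE(\xi^*\xi) = 1, \qquad \|\rE(\xi\xi^*) - 1\|_1 \leq \varepsilon.$$
\end{theorem}

\begin{proof}
Let $G$ act on $\cA = \B(H) \ovt \rL^\infty(G)$ by the translations $\beta_g = \Ad(\lambda_g)$. Then $\beta_g \circ \pi = \pi \circ \alpha_g$, and $\beta_g$ fixes $JRJ \otimes 1$ pointwise. The unitary $w = m_p^*$ is central in $\cA$ and satisfies $\beta_g(w) = \langle g, p\rangle w$. Fix $\delta > 0$ and an increasing sequence of matrix subfactors $R_k \subset R$ with weakly dense union.

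\textbf{Step 1: an almost invariant state.} We construct a normal state $\varphi$ on $\cA$ such that $\varphi \circ \pi = \tau$ and
\begin{equation}\label{state}
\sum_{j \geq 1} 2^{-j}\|\varphi \circ \Ad(\pi(u_j)) - \varphi\| + \int_G \|\varphi \circ \beta_g - \varphi\|\,\rd\mu(g) < \delta.
\end{equation}

Let $\rE_k : R \to R_k$ be the trace preserving conditional expectation and $e_k \in \B(H)$ the finite rank projection onto $\rL^2(R_k)$. Define a state on $\B(H)$ by $\psi_k = \Tr(e_k\,\cdot\,)/\Tr(e_k)$. As $e_k$ commutes with $R_k$, we have $\psi_k([a, T]) = 0$ for $a \in R_k$ and $T \in \B(H)$. In particular $\psi_k = \tau$ on $R_k$. Since $e_k a e_k = \rE_k(a)e_k$ for $a \in R$, we even have $\psi_k = \tau$ on $R$. For $u \in \cU(R)$, the Cauchy--Schwarz inequality now gives
$$|\psi_k(uTu^* - T)| = |\psi_k([u - \rE_k(u), Tu^*])| \leq 2\|u - \rE_k(u)\|_2\,\|T\|.$$

Since $G$ is abelian, there is a compact F{\o}lner set $F \subset G$ with $\int_G |gF \triangle F|\,\rd\mu(g) < \frac{\delta}{2}|F|$. Viewing $T \in \cA$ as a function $G \to \B(H)$, put
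$$\varphi_k(T) = \frac{1}{|F|}\int_F \psi_k(T(h))\,\rd h.$$
Then $\varphi_k \circ \pi = \tau$ and $\|\varphi_k \circ \beta_g - \varphi_k\| \leq |gF \triangle F|/|F|$. For $u \in \cU(R)$, dominated convergence gives
$$\|\varphi_k \circ \Ad(\pi(u)) - \varphi_k\| \leq \frac{2}{|F|}\int_F \|\alpha_h^{-1}(u) - \rE_k(\alpha_h^{-1}(u))\|_2\,\rd h \longrightarrow 0.$$
So $\varphi = \varphi_k$ satisfies \eqref{state} for $k$ large enough. We fix this state and write $\|T\|_\varphi = \varphi(T^*T)^{1/2}$.

\textbf{Step 2: restriction to a finite factor.} Let $P_n \subset \cA$ be the algebra generated by the commuting factors $\pi(R)$ and $JR_nJ \otimes 1$. By Proposition \ref{generation}, the increasing union of the $P_n$ is weakly dense in $\cA$. Kaplansky's density theorem, applied to a bounded logarithm of $w$, provides $n$ and a unitary $v \in P_n$ with
$$\|v - w\|_\varphi \leq \delta^{1/2}.$$
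We identify $P_n$ with $R \otimes \rM_d(\C)$, where $JR_nJ \cong \rM_d(\C)$. Then $\pi(a)$ becomes $a \otimes 1$ and $\beta_g$ restricts to $\alpha_g \otimes \id$.

Let $y$ be the density of $\varphi|_{P_n}$ with respect to the trace of $P_n$. From $\varphi \circ \pi = \tau$ we get $\rE(y) = 1$. Thus the positive matrix $y$ has bounded diagonal entries, and so $y \in P_n$. We have $\|Ty^{1/2}\|_2 = \|T\|_\varphi$ for all $T \in P_n$. Set
$$\xi = v y^{1/2}.$$

\textbf{Step 3: estimates.} First, $\rE(\xi^*\xi) = \rE(y) = 1$. Next, since $w$ is central, every contraction $a \in R$ satisfies
$$|\tau(a\,\rE(\xi\xi^*)) - \tau(a)| = |\varphi(v^*\pi(a)v) - \varphi(w^*\pi(a)w)| \leq 2\|v - w\|_\varphi.$$
Hence $\|\rE(\xi\xi^*) - 1\|_1 \leq 2\delta^{1/2}$.

Finally, let $(\theta, c)$ be one of the pairs $(\Ad(\pi(u_j)), 1)$ or $(\beta_g, \langle g, p\rangle)$, and put $\Delta = \|\varphi \circ \theta - \varphi\|$. The automorphism $\theta$ preserves $P_n$ and its trace, so $\|\theta(y) - y\|_1 \leq \Delta$. Also $\theta(w) = cw$ and $\|\theta(v - w)\|_\varphi^2 \leq \delta + 4\Delta$. By the Powers--St{\o}rmer inequality,
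\begin{align*}
\|\theta(\xi) - c\xi\|_2 &\leq \|\theta(y)^{1/2} - y^{1/2}\|_2 + \|\theta(v) - cv\|_\varphi \\
&\leq \Delta^{1/2} + \|\theta(v - w)\|_\varphi + \|v - w\|_\varphi \\
&\leq 3\Delta^{1/2} + 2\delta^{1/2}.
\end{align*}
Thus $\|\theta(\xi) - c\xi\|_2^2 \leq 18\Delta + 8\delta$, and \eqref{state} yields $D_p(\xi) \leq 18\delta + 16\delta$. It remains to take $\delta$ small enough.
\end{proof}

\section{The Rokhlin property for strictly outer actions}\label{sec rokhlin}

We now turn the vectors of Theorem \ref{amplification} into bounded elements of $R$, and then into unitaries.

\begin{lemma}\label{random}
Assume that $\alpha$ is strictly outer and let $p \in \widehat G$. There is a bounded sequence $(b_m)_m$ in $R$ such that $D_p(b_m) \to 0$ and $\inf_m \|b_m\|_2 > 0$.
\end{lemma}

\begin{proof}
Let $0 < \varepsilon \leq 1/4$ and take $\xi$ as in Theorem \ref{amplification}. Put $h = \rE(\xi\xi^*)$, $f = 1_{[0,2]}(h)$ and $\eta = (f \otimes 1)\xi$. Since $t \leq 2(t-1)$ for $t \geq 2$, we have
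$$\|\xi - \eta\|_2^2 = \tau((1-f)h) \leq 2\|h - 1\|_1 \leq 2\varepsilon.$$
Hence $1/2 \leq \|\eta\|_2^2 \leq 1$ and $D_p(\eta) \leq 2D_p(\xi) + 16\|\xi - \eta\|_2^2 \leq 34\varepsilon$. Expand $\eta = \sum_i a_i \otimes s_i$ along an orthonormal basis $(s_i)_i$ of $\rL^2(\rM_d(\C), \tau)$. Then
$$\sum_i a_i^*a_i = \rE(\eta^*\eta) \leq 1, \qquad \sum_i a_ia_i^* = fh \leq 2, \qquad \sum_i D_p(a_i) = D_p(\eta).$$

Let $z = \sum_i \zeta_i a_i \in R$, where the $\zeta_i$ are independent and uniformly distributed in $\T$. Writing $\bE$ for the mean over these phases, we have $\bE\|z\|_2^2 = \|\eta\|_2^2 \geq 1/2$ and $\bE D_p(z) = D_p(\eta) \leq 34\varepsilon$. The mean of $\overline{\zeta_i}\zeta_j\overline{\zeta_k}\zeta_l$ is $1$ if $(i,k) = (j,l)$ or $(i,k) = (l,j)$, and $0$ otherwise. Therefore
$$\bE\|z\|_4^4 = \Big\|\sum_i a_i^*a_i\Big\|_2^2 + \Big\|\sum_i a_ia_i^*\Big\|_2^2 - \sum_i\|a_i\|_4^4 \leq 1 + 2\|\eta\|_2^2 \leq 3.$$

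We truncate $z$ with the map $\Phi(x) = x(1 + x^*x)^{-1}$, whose values have norm at most $1/2$. If $\widetilde x = \left(\begin{smallmatrix} 0 & x \\ x^* & 0\end{smallmatrix}\right)$, then $\widetilde{\Phi(x)}$ is the real part of $(\widetilde x - \ri)^{-1}$. So $\Phi$ is $1$-Lipschitz for $\|\cdot\|_2$, by the resolvent identity. It also commutes with automorphisms and with multiplication by $\T$. Hence $b = 5\Phi(z/5)$ satisfies $\|b\| \leq 5/2$ and $D_p(b) \leq D_p(z)$. From the inequality $t(1 + t/25)^{-2} \geq t - 2t^2/25$ for $t \geq 0$, we get
$$\bE\|b\|_2^2 \geq \bE\|z\|_2^2 - \tfrac{2}{25}\,\bE\|z\|_4^4 \geq \tfrac14.$$
Consequently, for some choice of the phases,
$$\|b\|_2^2 - \frac{D_p(b)}{272\,\varepsilon} \geq \frac14 - \frac18.$$
This $b$ satisfies $\|b\| \leq 5/2$, $\|b\|_2^2 \geq 1/8$ and $D_p(b) \leq 1700\,\varepsilon$. Let $\varepsilon \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
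Fix $p \in \widehat G$. Take $(b_m)_m$ as in Lemma \ref{random} and put $c = \inf_m\|b_m\|_2 > 0$. Let $N \subset R_{\alpha,\omega} \otimes \rM_2(\C)$ be the fixed point algebra of the action
$$g \mapsto \alpha_g^\omega \otimes \Ad(\diag(1, \langle g, p\rangle)).$$
It is a finite von Neumann algebra containing the diagonal matrix units $e_{11}$ and $e_{22}$, and its upper right corner is $\cE_p$. So $\cE_p$ contains a unitary as soon as $e_{11}$ and $e_{22}$ are equivalent in $N$.

An element of $\cZ(N)$ has the form $\diag(x, y)$, with $xb = by$ for all $b \in \cE_p$. We claim that $x = y$. By Lemma \ref{form}, the sequence $(b_m)_m$ is central. Every weak cluster point of $b_mb_m^* - \tau(b_mb_m^*)1$ is thus a scalar of trace zero, so that
$$\|ab_m\|_2^2 - \|a\|_2^2\,\|b_m\|_2^2 \longrightarrow 0 \quad \text{for every } a \in R.$$
Write $x = (x_n)^\omega$ and $y = (y_n)^\omega$. For each $n \geq 1$, we can choose $m(n) \geq n$ such that
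$$\|[y_n, b_{m(n)}]\|_2 \leq \tfrac1n \quad \text{and} \quad \|(x_n - y_n)b_{m(n)}\|_2 \geq c\|x_n - y_n\|_2 - \tfrac1n.$$
By Lemma \ref{form} again, $b = (b_{m(n)})^\omega$ lies in $\cE_p$. Hence
$$0 = \|xb - by\|_2 = \|(x - y)b\|_2 \geq c\|x - y\|_2,$$
which proves the claim.

It follows that the faithful normal trace $\tau^\omega \otimes \tau$ takes the same value on $ze_{11}$ and $ze_{22}$ for every $z \in \cZ(N)$. Thus $e_{11}$ and $e_{22}$ have the same center valued trace, and they are equivalent in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Gamma(\alpha) = \widehat G$, the crossed product is a factor. By Proposition \ref{ap}, $\alpha$ is strictly outer, and by Theorem \ref{strict} it has the Rokhlin property. When $G = \R$, it is then cocycle conjugate to $\sigma^\infty$ by \cite{MT16}.
\end{proof}

\end{document}
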